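\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\res}{\restriction}
\newcommand{\cat}{{}^\frown}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{assumpt}[thm]{Assumption}
\newtheorem{coll}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The consistency strength of the weak partition property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A model of ZF+DC in which $\omega_1\to(\omega_1)^\alpha_2$ for all countable $\alpha$ is constructed from a cardinal $\kappa$ with a Radin sequence of length $\kappa$.
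This assumption is shown to be necessary for any uncountable cardinal to have the weak partition property, and already for $\omega_1\to(\omega_1)^{\omega^2}_2$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Martin, the axiom of determinacy implies $\omega_1\to(\omega_1)^{\omega_1}_2$, see \cite[\S28]{kanamori}.
Here $\kappa\to(\kappa)^\alpha_2$ says that every $2$-colouring of $[\kappa]^\alpha$, the subsets of $\kappa$ of order-type $\alpha$, is constant on $[H]^\alpha$ for some $H$ of order-type $\kappa$.
An uncountable cardinal $\kappa$ has the {\em weak partition property} if this holds for all $\alpha<\kappa$.
Determinacy is much more than this property requires.
Woodin, in unpublished work, obtained it by Radin forcing \cite{radin} from a hypermeasurability assumption.
A lower bound comes from Kleinberg's theorem \cite{kleinberg} that $\kappa\to(\kappa)^{\omega+\omega}_2$ makes the $\omega$-club filter on $\kappa$ a normal measure.
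Mitchell \cite{mitchellhowweak,mitchellrepeat} showed that ZF+DC+``the club filter on $\omega_1$ is an ultrafilter'' is equiconsistent with a weak repeat point, which is less than $o(\kappa)=\kappa^{++}$.
We know of no better bounds.
In this paper we determine the exact strength.

Let $j:V\to M$ be an elementary embedding with critical point $\kappa$.
For $x\in j(V_\kappa)$, let $U_x=\{X\subseteq V_\kappa\mid x\in j(X)\}$.
The {\em Radin sequence} $u$ of $j$ is given by the recursion
\[
u\res\tau=(\kappa,\langle u(\sigma)\mid\sigma<\tau\rangle),\qquad u(\tau)=U_{u\res\tau},
\]
which continues as long as $u\res\tau\in j(V_\kappa)$.
We say that $\kappa$ {\em has a Radin sequence of length $\eta$} if, for some such $j$, $u(\tau)$ is defined for all $\tau<\eta$.

\begin{thm}
\label{mainthm}
The following theories are equiconsistent.
\begin{enumerate}
\item \label{t1} ZFC + some $\kappa$ has a Radin sequence of length $\kappa$.
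\item \label{t2} ZF + DC + $\omega_1$ has the weak partition property.
\item \label{t3} ZF + DC + some uncountable cardinal has the weak partition property.
\item \label{t4} ZF + DC + $\omega_1\to(\omega_1)^{\omega^2}_2$.
\end{enumerate}
\end{thm}

Every $(\kappa+2)$-strong cardinal $\kappa$ satisfies (\ref{t1}).
On the other hand, a Radin sequence of length $2$ already makes $\kappa$ a $\mu$-measurable cardinal, which is stronger than $o(\kappa)=\kappa^{++}$ \cite{mitchellhyper}.
So $\omega_1\to(\omega_1)^{\omega^2}_2$ has strictly greater consistency strength than a club ultrafilter on $\omega_1$.

The plan of forming a choiceless model from parts of a Radin generic goes back to Mitchell and Woodin.
We have not seen Woodin's proof, and Section \ref{partition} may overlap with it.
Two difficulties are specific to the optimal assumption.
First, Radin forcing with only $\kappa$ many measures singularizes $\kappa$.
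We therefore interleave the measures derived from $j$ with long blocks of other measures, which turn some of the derived ones into repeat points.
Second, the model is generated by an increasing family of only $\kappa$ many submodels, so DC does not follow by closing off.
We obtain it by an absoluteness argument.

The paper is arranged as follows.

\begin{itemize}
\item In Section \ref{basicfacts} we put the large cardinal assumption in a working form and collect facts on measure sequences.
\item In Section \ref{towers} we build the measure sequence to be used.
\item In Section \ref{forcing} we define the forcing $\Q$ and the model $N$.
\item In Section \ref{prikry} we establish the Prikry property of $\Q$.
\item In Section \ref{countable} we show that $N$ satisfies DC and that $\kappa=\omega_1^N$.
\item In Section \ref{partition} we prove the partition relations in $N$. This gives (\ref{t2}), and so (\ref{t3}) and (\ref{t4}), from (\ref{t1}).
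\item In Section \ref{optimal} we obtain an inner model of (\ref{t1}) from each of (\ref{t3}) and (\ref{t4}).
\end{itemize}

Familiarity with the Levy collapse and with Radin forcing, as in \cite[\S5]{gitik}, is helpful.
Our measure sequences need not be derived from a single embedding, so we prove the facts about Radin forcing that we use.

\section{Basic facts}
\label{basicfacts}

The following is in force until the end of Section \ref{partition}.

\begin{assumpt}
\label{assumption}
ZFC holds, and $j:V\to M$ is an elementary embedding with critical point $\kappa$ such that
\begin{enumerate}
\item $M$ is closed under sequences of length less than $\kappa$.
\item $U_x\in M$ for every $x\in j(V_\kappa)$.
\end{enumerate}
\end{assumpt}

\textbf{Notations and conventions}:
Stronger conditions are smaller.
Unless another model is indicated, $V_\alpha$ is computed in $V$.
For a filter $U$ and a function $f$, $f_*U=\{X\mid f^{-1}[X]\in U\}$.
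For a pair $w=(\alpha,\langle w(\tau)\mid\tau<\eta\rangle)$, write $\kappa_w=\alpha$, $\lh(w)=\eta$, and $w\res\tau=(\alpha,\langle w(\sigma)\mid\sigma<\tau\rangle)$.
We say that $w$ is {\em on} $\alpha$, and that it is {\em above} $\beta$ if $\kappa_w>\beta$.
Sets of such pairs are ordered by the value of $\kappa_w$.

\begin{prop}
\label{fixing}
Let $k:P\to Q$ be an elementary embedding of transitive models of ZFC, with $V_{\kappa+1}^Q\subseteq\rge(k)$.
If in $Q$ the transitive closure of $k(x)$ has size at most $|V_{\kappa+1}|$, then $k(x)=x$.
\end{prop}

\begin{proof}
The range of $k$ contains a surjection from $V^Q_{\kappa+1}$ onto the transitive closure of $\{k(x)\}$.
So it includes this transitive set, on which the collapsing map $k^{-1}$ is then the identity.
\end{proof}

The inclusion $V_{\kappa+1}^Q\subseteq\rge(k)$ holds whenever $\rge(k)$ contains $\kappa$ and includes the range of some $j':P'\to Q$ with critical point $\kappa$ and $V_{\kappa+1}^{P'}=V_{\kappa+1}^Q$.
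This is because $X=j'(X)\cap V^Q_\kappa$ for $X\in V_{\kappa+1}^Q$.

\begin{prop}
If $\kappa$ has a Radin sequence of length $\kappa$, then some $j$ satisfies Assumption \ref{assumption}.
\end{prop}

\begin{proof}
Let $u$ be the Radin sequence of a witness $j_0:V\to M_0$.
The classes $Y_\tau=\{j_0(f)(u\res\tau)\mid f:V_\kappa\to V\}$, for $\tau<\kappa$, form an increasing chain of elementary submodels of $M_0$, each closed under sequences of length less than $\kappa$.
By regularity, so is their union $Y$.
Let $k:M\to Y$ invert the transitive collapse, and let $j=k^{-1}\circ j_0$.
Then (1) holds.

If $x\in j(V_\kappa)$, then $k(x)=j_0(f)(u\res\tau)$ for some $\tau$ and $f:V_\kappa\to V_\kappa$, and $U_x=f_*u(\tau)$.
Both $f$ and $u(\tau)$ belong to $Y$, so $U_x\in Y$.
By Proposition \ref{fixing}, $U_x\in M$.
\end{proof}

\begin{defn}
A {\em measure sequence} is a pair $w$ as above such that $\kappa_w$ is inaccessible, each $w(\tau)$ is a $\kappa_w$-complete ultrafilter on $V_{\kappa_w}$, and the identity function represents $w\res\tau$ in $\Ult(V,w(\tau))$.
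Let $F_w=\bigcap_{\tau<\lh(w)}w(\tau)$.
If $\lh(w)=0$, then $F_w$ consists of all subsets of $V_{\kappa_w}$.
\end{defn}

This notion is absolute to inner models which contain $w$ and $V_{\kappa_w+1}$.
The measures of $w$ are distinct, so the rank of $w$ is less than the next inaccessible above $\kappa_w$.

\begin{prop}
\label{los}
Let $w$ be a measure sequence on $\alpha$.
\begin{enumerate}
\item For $\beta<\alpha$, the set of measure sequences in $V_\alpha$ above $\beta$ belongs to $F_w$.
\item If $A_s\in F_w$ for $s\in V_\alpha$, then $\triangle_sA_s=\{u\mid\forall s\in V_{\kappa_u}\,(u\in A_s)\}\in F_w$.
\item For $X\subseteq V_\alpha$, the function $u\mapsto X\cap V_{\kappa_u}$ represents $X$ in each $\Ult(V,w(\tau))$.
\item If $A\in F_w$, then $\{u\mid A\cap V_{\kappa_u}\in F_u\}\in F_w$.
\item If $X\in w(\sigma)$ and $\sigma<\tau$, then $\{u\mid X\cap V_{\kappa_u}\text{ is in a measure of }u\}\in w(\tau)$.
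\end{enumerate}
\end{prop}

\begin{proof}
The ultrapower embedding by $w(\tau)$ has critical point $\alpha$, and the identity represents $w\res\tau$, which is a measure sequence on $\alpha$ in the ultrapower.
Each item now follows from \L o\'s's theorem.
\end{proof}

The next definition is Mitchell's geometric description of Radin generic sets \cite{mitchellhowweak}.

\begin{defn}
In a generic extension of $V$, a set $H$ of measure sequences of $V$ is a {\em chain} if $u\mapsto\kappa_u$ is one-to-one on $H$, its range is closed below its supremum, and for all $u\in H$ and $X\in V_{\kappa_u+1}$,
\begin{equation}
\label{geometric}
X\in F_u\iff\exists\beta<\kappa_u\ \forall u'\in H\ (\beta<\kappa_{u'}<\kappa_u\Rightarrow u'\in X).
\end{equation}
We call $H$ a {\em $w$-chain} if $H\subseteq V_{\kappa_w}$ and $H\cup\{w\}$ is a chain.
\end{defn}

Thus a $w$-chain is eventually inside each set in $F_w$, and it meets each set in each $w(\tau)$ cofinally in $\kappa_w$.

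\section{The measure sequence $v$}
\label{towers}

An ordinal $\rho<\lh(w)$ is a {\em repeat point} of $w$ if every set in $w(\rho)$ belongs to $w(\sigma)$ for some $\sigma<\rho$.
Equivalently, $F_{w\res\rho}\subseteq w(\rho)$.
These are the weak repeat points of Mitchell.
Let $\rho^w_i$ be the $i$-th repeat point of $w$, if there is one.

\begin{defn}{\textbf{(Truncations and towers)}}
Let $k\leq i$ and let $w$ be a measure sequence.
If $i<\kappa_w$, $\rho_i^w$ exists, and $\rho^w_i+k\leq\lh(w)$, set $\pi_{i,k}(w)=w\res(\rho^w_i+k)$.
Otherwise, set $\pi_{i,k}(w)=w$.
Write $\pi_i=\pi_{i,0}$ and $Z_i=\{u\mid\pi_i(u)\neq u\}$.

We call $w$ a {\em tower} if $(\pi_{i,k})_*w(\tau)=w(\rho_i^w+k)$ whenever $k\leq i<\kappa_w$, $\rho^w_i$ exists, and $\rho_i^w+k\leq\tau<\lh(w)$.
\end{defn}

So $u\in Z_i$ exactly when $\kappa_u>i$ and $\rho^u_i$ exists.
We have $\pi_i\circ\pi_{i',k}=\pi_i$ for $i\leq i'$.
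Also, $\pi_{i,k}(\pi_{i',k'}(u))$ is always one of $\pi_{i,k}(u)$ and $\pi_{i',k'}(u)$.
Initial segments of towers are towers, and the notion is absolute as before.
Hence the measures of a tower concentrate on towers.
We intersect $Z_i$ with the relevant $V_\alpha$ without comment.

\begin{lemma}
\label{truncation}
Let $w$ be a tower and $i<\kappa_w$.
\begin{enumerate}
\item $Z_i\in w(\tau)$ if and only if $\rho^w_i$ exists and $\rho_i^w<\tau$.
\item If $\rho^w_{i+1}$ exists, then $\rho^w_{i+1}>\rho^w_i+i$.
\item Each $\pi_{i,k}$ sends each measure of $w$ to a measure of $w$, and $(\pi_i)_*F_w=F_{\pi_i(w)}$.
\end{enumerate}
Consequently, for any $i$, the image of a chain of towers under $\pi_i$ is a chain of towers.
\end{lemma}

\begin{proof}
(1) holds since the identity represents $w\res\tau$.
For (2), let $0<k\leq i$.
The set $\{u\mid\lh(u)=\rho_i^u+k\}$ belongs to $w(\tau)$ exactly when $\tau=\rho_i^w+k$, so this $\tau$ is not a repeat point.

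For (3), if the definition of a tower does not apply to $\tau$, then $\pi_{i,k}(w\res\tau)=w\res\tau$, so $\pi_{i,k}$ is the identity on a set in $w(\tau)$.
This gives the first assertion, and the second when $\rho^w_i$ does not exist.
If it exists, then $(\pi_i)_*F_w=\bigcap_{\tau\leq\rho^w_i}w(\tau)$, which equals $F_{\pi_i(w)}$ because $\rho_i^w$ is a repeat point.

The last statement follows from (3) and (\ref{geometric}), since $\pi_i$ does not move the sequences $u$ with $\kappa_u\leq i$.
\end{proof}

\begin{prop}
\label{thetower}
There is a tower $v$ on $\kappa$ such that for every $i<\kappa$, $\rho_i:=\rho^v_i$ exists, $v_i:=v\res\rho_i$ belongs to $M$, and $v(\rho_i)=U_{v_i}$.
\end{prop}

\begin{proof}
Let $\lambda=((2^\kappa)^+)^M$.
Call a tower $w$ on $\kappa$ {\em suitable} if $w\in M$, $\lh(w)<\lambda$, and $w(\tau)=U_{w\res\tau}$ for every $\tau<\lh(w)$ of the form $\rho^w_i+k$ with $k\leq i<\kappa$.

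If $w$ is suitable, then so is $w\cat U_w$.
It belongs to $M$ by Assumption \ref{assumption}.
Proposition \ref{fixing}, applied to the factor map from $\Ult(V,U_w)$ to $M$, shows that the identity represents $w$.
Finally, $(\pi_{i,k})_*U_w=U_{\pi_{i,k}(w)}$, which is the requirement for a tower.
The union of fewer than $\kappa$ suitable towers, increasing under end-extension, is also suitable, by the closure of $M$.

We build $v$ in $\kappa$ stages, starting with length $0$ and taking unions at limits.
At stage $i$ we have a suitable $w$ whose repeat points are the $\rho_{i'}$ for $i'<i$, with $\rho_{i'}+i'<\lh(w)$ for each of them.
In $M$, consider the towers which end-extend $w$ and have no new repeat points.
Every new measure in such a tower contains a set which is in no earlier measure, so the tower has length less than $\lambda$.
By Zorn's lemma in $M$ there is a maximal one, $v_i$, and it is suitable.
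Since $v_i\cat U_{v_i}$ is a tower in $M$, maximality implies that $\rho_i=\lh(v_i)$ is a repeat point of it.

Continue by setting $v(\rho_i+k)=U_{v\res(\rho_i+k)}$ for $0<k\leq i$.
By Lemma \ref{truncation}(2), this adds no repeat points, and stage $i$ is complete.
\end{proof}

Fix such a $v$.
Call $A\in F_v$ {\em stable} if it consists of towers and is closed under all the maps $\pi_{i,k}$.
Every $A\in F_v$ has a stable subset, namely the set of towers $u\in A$ with $\pi_{i,k}(u)\in A$ for all $k\leq i<\kappa_u$.
This set is in $F_v$ by Lemma \ref{truncation}(3) and Proposition \ref{los}(2).

\section{The forcing $\Q$ and the model $N$}
\label{forcing}

Let $g$ be $\Col(\omega,{<}\kappa)$-generic over $V$.
Every $\omega$-sequence in $V[g]$ of elements of $V$ lies in some $V[g\res\gamma]$ with $\gamma<\kappa$.
We use Solovay's theorem that $V[g]$ is a $\Col(\omega,{<}\kappa)$-extension of $V[g\res\gamma][t]$ for every such $\gamma$ and every countable $t\subseteq V_\kappa$ in $V[g]$, see \cite[Chapter 26]{jech}.

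\begin{defn}{\textbf{(The forcing)}}
A {\em segment} is a chain $t\in V[g]$ of towers from $V_\kappa$ which is empty or has a last element.
Conditions in $\Q\in V[g]$ are pairs $(t,A)$, where $t$ is a segment and $A\in F_v$ is stable.
Let $(t',A')\leq(t,A)$ if $t'$ end-extends $t$, $t'\setminus t\subseteq A$, and $A'\subseteq A$.
\end{defn}

A similar forcing for a single normal measure appears in \cite[\S3]{bh}.

\begin{lemma}
\label{chainsexist}
If $w\in V_\kappa$ is a measure sequence and $A\in F_w$, then $V[g]$ contains a $w$-chain included in $A$.
\end{lemma}

\begin{proof}
Induct on $\kappa_w$.
If $\lh(w)=0$, the empty set works.
Otherwise, enumerate $F_w$ as $\langle A_n\mid n<\omega\rangle$, and enumerate the sets belonging to some measure of $w$ as $\langle X_n\mid n<\omega\rangle$, each infinitely often.
Recursively, let $B_n$ be the set of measure sequences in $A\cap A_0\cap\dots\cap A_n$ which are above $\kappa_{u_m}$ for all $m<n$.
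Choose $u_n\in X_n\cap B_n$ with $B_n\cap V_{\kappa_{u_n}}\in F_{u_n}$, and a $u_n$-chain $H_n\subseteq B_n$.
Then $\bigcup_n(H_n\cup\{u_n\})$ is a $w$-chain.
\end{proof}

Given a $\Q$-generic filter over $V[g]$, let $G$ be the union of its segments.
By Lemma \ref{chainsexist}, Proposition \ref{los}(4) and density, $G$ is a $v$-chain.
The filter consists of those $(t,A)$ such that $t$ is an initial part of $G$ and $G\setminus t\subseteq A$, since such a condition is compatible with all members of the filter.
So we refer to $G$ itself as generic.
Fix $G$, and write
\[
G_i=\pi_i[G],\qquad G\setminus\alpha=\{u\in G\mid\kappa_u>\alpha\}.
\]
By Lemma \ref{truncation}, $G_i$ is a $v_i$-chain.

A {\em variant} of $G$ is a set $t\cup(G\setminus\alpha)$, where $\alpha<\kappa$ and $t$ is a segment with no member above $\alpha$.
Let $A$ be the set of towers in $V_\kappa$ above $\alpha$.
The cones below the conditions $(t,A)$, for such $t$, are isomorphic by exchanging $t$.
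Hence every variant $G'$ is $\Q$-generic over $V[g]$, and $V[g][G']=V[g][G]$.

\begin{defn}{\textbf{(The model)}}
Fix $b\subseteq\kappa$ in $V$ which codes a bijection between $\kappa$ and $V_\kappa$, and use it to regard subsets of $V_\kappa$ as subsets of $\kappa$.
Let $\PP$ be the set of all $a\subseteq\kappa$ such that $a\in L[b,x,G_i]$ for some $i<\kappa$ and some $\omega$-sequence of ordinals $x\in V[g]$.
Let $N=L(\PP)$.
\end{defn}

All variants of $G$ give the same $\PP$.
Since $G_i\in L[b,G_{i'}]$ for $i\leq i'$, every $z\in N$ is definable in $V[g][G]$ from $b$, $\PP$, a single $x$ and a single $G_i$.
We then say that $z$ has {\em level $i$}, and write $\dot z$ for the name given by a fixed such definition.

An {\em $i$-statement} is a sentence of the form $\varphi(\check y,\dot G_i,\dot\PP)$ with $y\in V[g]$.
It is also an $i'$-statement for $i'\geq i$.
Variants with the same image under $\pi_i$ satisfy the same $i$-statements, and they give the same value to each name of level $i$.

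\begin{lemma}
\label{symmetry}
Suppose that $(t,A)$ forces an $i$-statement $\varphi$.
Let $G'$ be generic, such that $\pi_i[t]$ is an initial part of $G'_i$ and the rest of $G'_i$ is included in $A$.
Then $\varphi$ is true of $G'$.
\end{lemma}

\begin{proof}
Take $\alpha$ beyond $t$ with $G'\setminus\alpha\subseteq A$.
Let $G''$ consist of $t$, then the members of $G'_i$ after $t$ and not above $\alpha$, and then $G'\setminus\alpha$.
This is a variant of $G'$ whose filter contains $(t,A)$, and $G''_i=G'_i$.
\end{proof}

\section{The Prikry property}
\label{prikry}

The first two lemmas are the arguments of Radin \cite{radin} and Mitchell \cite{mitchellhowweak}, adapted to our measure sequences.
Fix $\gamma<\kappa$ and let $V'=V[g\res\gamma]$.
In these lemmas, all measure sequences are those of $V$ which lie above $\gamma$.
For each such $w$, the forcing which leads to $V'$ has size less than $\kappa_w$.
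So the L\'evy--Solovay argument gives the following in $V'$.

\begin{itemize}
\item A subset of $V_{\kappa_w}$ is disjoint from a member of $F_w$, or includes a member of some $w(\tau)$.
\item A function from a member of $w(\tau)$ into $V$ has a restriction, to a member of $w(\tau)$, which is in $V$.
\item A diagonal intersection of members of $F_w$ includes a member of $F_w$.
\end{itemize}

Let $R_w$ be the set of $p=\langle(u_1,A_1),\dots,(u_n,A_n)\rangle$ with $\kappa_{u_1}<\dots<\kappa_{u_n}$, $u_n=w$, and $A_k\in F_{u_k}$.
For $\kappa_u\leq\kappa_w$, let $k(u)$ be the least $k$ with $\kappa_u\leq\kappa_{u_k}$, and say that $p$ {\em allows} $u$ if $u\in A_{k(u)}\cup\{u_{k(u)}\}$.
Let $q\leq p$ if each $u_k$ occurs in $q$ and, for each pair $(u,B)$ in $q$, $p$ allows $u$ and $B\subseteq A_{k(u)}$.
A $w$-chain $H$ {\em obeys} $p$ if $u_1,\dots,u_{n-1}\in H$ and $p$ allows every member of $H$.

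The conditions which $H$ obeys form a filter, and this filter determines $H$.
To get a common extension of two of them, list the sequences $u$ occurring in either one.
Attach to $u$ the intersection of $V_{\kappa_u}$ with the two sets $A_{k(u)}$.
This intersection is in $F_u$ by (\ref{geometric}).

A {\em stem} is either empty or a member of some $R_u$ with $\kappa_u<\kappa_w$.
Let $\Phi$ be a property of $w$-chains, with parameters in $V'$.
A stem $s$ is {\em good for $\Phi$} if there is $A\in F_w$ such that, in every generic extension of $V'$, each $w$-chain obeying $s\cat(w,A)$ satisfies $\Phi$.

\begin{lemma}
\label{goodstems}
There is $A\in F_w$ such that whenever $s\cat s'$ is good for $\Phi$ and all the sequences occurring in $s'$ belong to $A$, the stem $s$ is good for $\Phi$.
\end{lemma}

\begin{proof}
Fix $s$.
Suppose that there are $\tau$ and $X\in w(\tau)$ such that, for each $u\in X$, some stem $s\cat(u,B_u)$ is good, with a witness $A_u$.
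We show that $s$ is good.
We may assume that $u\mapsto(B_u,A_u)$ is in $V$.
Let $A^0$ be represented by $u\mapsto B_u$ in $\Ult(V,w(\tau))$, and set
\begin{align*}
A^1&=\{u\in X\mid B_u=A^0\cap V_{\kappa_u}\},\\
A^2&=\{u\mid A^1\cap V_{\kappa_u}\text{ is in a measure of }u\}.
\end{align*}
The sets $A^0$, $A^1$ and $A^2$ belong to $w(\sigma)$ for $\sigma<\tau$, $\sigma=\tau$ and $\sigma>\tau$, respectively.
So $A^*=(A^0\cup A^1\cup A^2)\cap\triangle_{u\in X}A_u$ is in $F_w$.

Let $H$ obey $s\cat(w,A^*)$, and let $u$ be the first member of $H\cap A^1$.
No earlier member of $H$ is in $A^2$, since by (\ref{geometric}) it would be preceded by members of $H\cap A^1$.
So the members of $H$ between $s$ and $u$ are in $A^0\cap V_{\kappa_u}=B_u$.
Hence $H$ obeys $s\cat(u,B_u)\cat(w,A_u)$ and satisfies $\Phi$.

It follows that for each $s$ which is not good, there is $Y_s\in F_w$ such that no $s\cat(u,B)$ with $u\in Y_s$ is good.
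Take $A\subseteq\triangle_sY_s$ and induct on the length of $s'$.
\end{proof}

\begin{lemma}
\label{radin}
Let $w$ be a measure sequence.
\begin{enumerate}
\item The filter of each $w$-chain is $R_w$-generic over $V'$.
\item For each formula $\psi$ with parameters in $V'$, there is $A\in F_w$ such that the truth value of $V'[H]\models\psi(H)$ is the same for all $w$-chains $H\subseteq A$, in all generic extensions of $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $\kappa_w$.
Let $D\in V'$ be dense, let $\Phi$ say that the chain obeys a member of $D$, and let $A$ be given by Lemma \ref{goodstems}.
For any stem $s$, the condition $s\cat(w,A)$ has an extension $s_1\cat s'\cat(w,A')\in D$, where $s_1\leq s$ and the sequences in $s'$ belong to $A$.
If $s$ is empty, we take $s_1$ to be empty.
Since $s_1\cat s'$ is good, so is $s_1$.
Thus the empty stem is good, and the good stems are dense in each $R_u$.

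Choose witnesses $A_s$ for the good stems, and $A^*\subseteq\triangle_sA_s$ in $F_w$.
Let $H$ be a $w$-chain.
If $H$ is empty, use the empty stem.
Otherwise, there is $u\in H$ such that all later members of $H$ are in $A^*$.
By induction, $H\cap V_{\kappa_u}$ obeys a good $s\in R_u$.
Then $H$ obeys $s\cat(w,A_s)$, so it satisfies $\Phi$.

For (2), let $A$ satisfy Lemma \ref{goodstems} both for the property $V'[H]\models\psi(H)$ and for its negation.
Some extension of $\langle(w,A)\rangle$ decides $\psi$.
By (1), its stem is good for one of the two properties, and hence so is the empty stem.
\end{proof}

\begin{prop}
\label{mainprikry}
Let $\sigma$ be a sentence about $\dot G$, $\dot\PP$, and elements of $V[g\res\gamma]$, where $\gamma<\kappa$.
For every $(t,A)\in\Q$, some $(t,A')\leq(t,A)$ decides $\sigma$.
\end{prop}

\begin{proof}
Increase $\gamma$ so that $t\in V'=V[g\res\gamma]$ and $t$ has no member above $\gamma$.
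A generic $G'$ satisfies $\sigma$ if and only if there are an initial segment $t'$ of $G'$ and a stable $B$ with $G'\setminus t'\subseteq B$ and $(t',B)\Vdash\sigma$.
The forcing $\Q$ and the two names are definable in $V[g]$ from elements of $V$.
By Solovay's theorem and the homogeneity of the collapse, the relation $(t',B)\Vdash\sigma$ is therefore expressible in $V'[t']$, uniformly in $t'$ and $B$.

So there is a formula $\psi$ such that, for every generic $G'=t\cup H$ with $H$ above $\gamma$, $\sigma$ is true of $G'$ if and only if $V'[H]\models\psi(H)$.
Let $A'$ be a stable subset of $A$, lying above $\gamma$, and included in the set given by Lemma \ref{radin}(2) for $v$ and $\psi$.
\end{proof}

\section{Countable sequences in $N$}
\label{countable}

The next lemma is our substitute for countable closure of $\Q$.

\begin{lemma}
\label{fusion}
Let $T\in V[g]$ be a tree of finite sequences of triples $(q,i,y)$, where $q\in\Q$, $i<\kappa$, and the coordinates $i$ do not decrease along a sequence.
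Suppose that in $V[g][G]$, $T$ has an infinite branch whose conditions all belong to the generic filter.
Then there are a branch $\langle(q_n,i_n,y_n)\mid n<\omega\rangle\in V[g]$ of $T$, a sequence of segments $\langle r_n\mid n<\omega\rangle\in V[g]$, and $\alpha<\kappa$, such that the sets $G^n=r_n\cup(G\setminus\alpha)$ are variants of $G$ and
\begin{enumerate}
\item $\pi_{i_m}[G^n]=\pi_{i_m}[G^m]$ for $m\leq n$.
\item every $i_n$-statement forced by $q_n$ is true of $G^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta<\kappa$, a {\em $\delta$-witness for $T$} is a sequence $\langle(q_n,i_n,y_n,s_n,w_n)\mid n<\omega\rangle$ with the following properties, where $q_n=(t_n,A_n)$ and $s=\bigcup_ns_n$.
\begin{itemize}
\item[(a)] $\langle(q_n,i_n,y_n)\mid n<\omega\rangle$ is a branch of $T$.
\item[(b)] $s_n\subseteq V_\delta$ is a segment which end-extends $t_n$ and all earlier $s_m$.
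\item[(c)] $w_n$ is a tower on $\delta$, and $\pi_{i_m}(w_n)=w_m$ for $m\leq n$.
\item[(d)] $s\setminus t_n\subseteq A_n$ and $w_n\in A_n$.
\item[(e)] $s$ is cofinal in $\delta$, and $\pi_{i_n}[s]$ is a $w_n$-chain.
\end{itemize}

\begin{claim}
For some $\delta<\kappa$, there is a $\delta$-witness for $T$ in $V[g]$.
\end{claim}

\begin{proof}
Extend $g$ to $g^*\subseteq\Col(\omega,{<}j(\kappa))$, with the new part generic over $V[g][G]$, and lift $j$ to $j:V[g]\to M[g^*]$.
By elementarity, it is enough to find in $M[g^*]$ a $\kappa$-witness for $j(T)$.

There is one in $V[g^*][G]$.
Let $\langle(q_n,i_n,y_n)\mid n<\omega\rangle$ be the given branch, with $q_n=(t_n,A_n)$.
As $\kappa$ is now countable, we can write $G$ as an increasing union of initial segments $s_n\supseteq t_n$.
Consider
\[
\langle(j(q_n),i_n,j(y_n),s_n,v_{i_n})\mid n<\omega\rangle.
\]
Each entry belongs to $M[g^*]$, and $j(q_n)=(t_n,j(A_n))$.
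Clauses (a)--(c) are clear.
For (d), $G\setminus t_n\subseteq A_n\subseteq j(A_n)$, and $v_{i_n}\in j(A_n)$ because $A_n\in v(\rho_{i_n})=U_{v_{i_n}}$.
Clause (e) holds because $G_{i_n}$ is a $v_{i_n}$-chain.

Let $Y\in M[g^*]$ be the set of possible entries, with the discrete topology.
Clauses (a)--(d) define a closed subset of $Y^\omega$.
Given these, clause (e) only asks that $s$ be cofinal in $\kappa$ and that (\ref{geometric}) hold at each $w_n$.
The quantifiers in this range over $\omega$, $\kappa$ and $V_{\kappa+1}$, which are countable in $M[g^*]$.
So the $\kappa$-witnesses form a Borel subset of $Y^\omega$ with a code in $M[g^*]$.
Hence there is a tree on $Y\times\omega$ in $M[g^*]$ which projects to the set of $\kappa$-witnesses, both in $M[g^*]$ and in $V[g^*][G]$.
This tree is ill-founded, so it has a branch in $M[g^*]$.
\end{proof}

Fix a $\delta$-witness in $V[g]$ and let $r_n=\pi_{i_n}[s]\cup\{w_n\}$, which is a segment.
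The sequence of sets $A_n$ lies in some $V[g\res\gamma]$, so $\bigcap_nA_n$ includes a member of $F_v$.
Choose $\alpha\in(\delta,\kappa)$ with $G\setminus\alpha\subseteq\bigcap_nA_n$.
By (c), $\pi_{i_m}[r_n]=r_m$ for $m\leq n$, which gives (1).
By (b), (d) and stability, $\pi_{i_n}[G^n]$ begins with $\pi_{i_n}[t_n]$ and continues inside $A_n$.
So Lemma \ref{symmetry} gives (2).
\end{proof}

\begin{prop}
\label{nonew}
Every $\omega$-sequence of ordinals in $N$ belongs to $V[g]$.
In particular, $\omega_1^N=\kappa$.
\end{prop}

\begin{proof}
Suppose that $f:\omega\to\theta$ is a counterexample of level $i$.
Let $q$ in the generic filter force the $i$-statement that $\dot f$ is a function from $\omega$ to $\theta$ outside $({}^\omega\theta)^{V[g]}$.
Apply Lemma \ref{fusion} to the tree of sequences of triples $(q_n,i,y_n)$ with $q_n\leq q$ and $q_n\Vdash\dot f(n)=y_n$.
By (1), all the $G^n$ give $\dot f$ the same value.
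By (2), this value is $\langle y_n\mid n<\omega\rangle\in V[g]$, and also lies outside $V[g]$.
This is a contradiction.

So $N$ and $V[g]$ have the same reals, and hence the same $\omega_1$.
\end{proof}

\begin{prop}
\label{dc}
$N$ satisfies DC.
\end{prop}

\begin{proof}
In $N$, every set is included in an image of some $\theta\times\PP$, and finite sequences from $\PP$ are coded in $\PP$.
So, as for $L(\mathbb R)$, it suffices to treat relations on subsets of $\PP$.
Suppose that $R\in N$ is a nonempty such relation, that every element of its field has an $R$-successor, and that $N$ contains no infinite $R$-path.
Let $R$ have level $i$.
Let $q$ in the generic filter force the $i$-statement that $L(\dot\PP)$ contains no infinite $\dot R$-path.

Let $\dot a(x,i')$ name the $x(0)$-th subset of $\kappa$ in the canonical well-order of $L[b,x,\dot G_{i'}]$, or $\emptyset$ if there is none.
Each member of $\PP$ has such a name for every large enough $i'$.
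Here we read $x$ without its first entry when forming the model and its well-order.
For a large $\theta$, let $T$ consist of the finite sequences of triples $(q_n,i_n,x_n)$ with $q_n\leq q$, $i\leq i_0\leq i_1\leq\cdots$, $x_n\in({}^\omega\theta)^{V[g]}$, and
\[
q_{n+1}\Vdash\dot a(x_n,i_n)\ \dot R\ \dot a(x_{n+1},i_{n+1}).
\]
Since $V[g][G]$ satisfies choice, it contains an infinite $R$-path.
So Lemma \ref{fusion} applies to $T$.

Take the objects given by that lemma.
Let $R'$ be the value of $\dot R$ under $G^0$, and let $a_n$ be the value of $\dot a(x_n,i_n)$ under $G^n$.
By (1), all later variants give these names the same values.
By (2), $a_n\mathrel{R'}a_{n+1}$ for all $n$, and $N$ contains no infinite $R'$-path.

However, $i^*=\sup_ni_n<\kappa$, since the branch is in $V[g]$.
Let $x^*\in V[g]$ be an $\omega$-sequence of ordinals coding $\alpha$ and $\langle x_n,i_n,r_n\mid n<\omega\rangle$.
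Then $\langle\pi_{i_n}[G^n]\mid n<\omega\rangle$ belongs to $L[b,x^*,G_{i^*}]$, and hence so does $\langle a_n\mid n<\omega\rangle$.
This path is coded by a member of $\PP$, a contradiction.
\end{proof}

\section{The partition property}
\label{partition}

For a $v$-chain $H$ of towers and $i<\kappa$, let $C_i(H)=\{\kappa_u\mid u\in H\cap Z_i\}$.

\begin{prop}
$C_i(H)$ is a club in $\kappa$, and $C_i(G)\in N$.
\end{prop}

\begin{proof}
The set is unbounded because $Z_i\in v(\rho_i+1)$.
A limit point of it below $\kappa$ is $\kappa_u$ for some $u\in H$.
By (\ref{geometric}), $Z_i$ is in a measure of $u$, so $u\in Z_i$ by Lemma \ref{truncation}(1).
Finally, $C_i(G)$ can be read from $G_{i+1}$, since $u\in Z_i$ if and only if $\pi_{i+1}(u)\in Z_i$.
\end{proof}

\begin{thm}
In $N$, $\omega_1\to(\omega_1)^\eta_2$ for every $\eta<\omega_1$.
\end{thm}

\begin{proof}
Let $0<\eta<\kappa$, and let $c\in N$ be a $2$-colouring of $([\kappa]^\eta)^N$.
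Fix $i\geq1+\eta$ such that $c$ has level $i$.
For $\beta<\kappa$, let $\sigma_\beta$ be the sentence
\begin{center}
``$\dot c$ gives colour $0$ to the set of the first $\eta$ isolated points of $C_i(\dot G)$ above $\beta$.''
\end{center}
By Proposition \ref{mainprikry} and density, the generic filter contains a condition $(t,A)$ which decides $\sigma_\beta$, where the last element of $t$ is on $\beta$.
Let $S\in N$ be the set of isolated points of $C_{i+1}(G)$ above $\beta$.
We show that $S$ is homogeneous.

Let $s\in[S]^\eta\cap N$.
By Proposition \ref{nonew}, $s\in V[g]$.
Let $\bar s\subseteq C_{i+1}(G)$ be the closure of $s$ in $\kappa$.
Its isolated points are exactly the members of $s$, and all its points have Cantor--Bendixson rank at most $\eta$.
Form $G^s$ from $G$ by replacing each $u$ with $\beta<\kappa_u\leq\max\bar s$ by
\[
u^*=\begin{cases}
\pi_{i,1+k}(u)&\text{if }\kappa_u\text{ is a point of }\bar s\text{ of rank }k,\\
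\pi_i(u)&\text{if }\kappa_u\notin\bar s.
\end{cases}
\]

\begin{claim}
$G^s$ is a variant of $G$.
\end{claim}

\begin{proof}
The modified part consists of towers and belongs to $V[g]$.
So we only have to check (\ref{geometric}) at each $u^*$.
If $\kappa_u\notin\bar s$, then $\bar s$ is bounded below $\kappa_u$, so $G^s$ agrees with the chain $G_i$ on an interval ending with $\kappa_u$.

Suppose that $\kappa_u\in\bar s$ has rank $k$, and let $\rho=\rho^u_i$.
Since $u\in Z_{i+1}$, Lemma \ref{truncation}(2) gives $\rho+1+k<\rho^u_{i+1}$.
The measures of $u^*$ are the $u(\tau)$ for $\tau\leq\rho$, and the $u(\rho+1+l)$ for $l<k$.
For $l<k$ and $X\in u(\rho+1+l)$, we have
\begin{equation}
\label{marks}
\{u'\mid u'\notin Z_{i+1}\text{ or }\pi_{i,1+l}(u')\in X\}\in F_u.
\end{equation}
Indeed, $Z_{i+1}\notin u(\tau)$ for $\tau\leq\rho^u_{i+1}$, and for larger $\tau$ we use that $u$ is a tower.

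Let $X\in F_{u^*}$.
Then $\pi_i^{-1}[X]\in F_u$ by Lemma \ref{truncation}(3).
As $k<\kappa_u$, its intersection with the sets (\ref{marks}) for all $l<k$ is in $F_u$.
So this intersection contains all sufficiently late members of $G$ below $\kappa_u$.
All sufficiently large points of $\bar s\cap\kappa_u$ have rank less than $k$, and the members of $G$ on them lie in $Z_{i+1}$.
Hence $G^s$ is eventually inside $X$ below $\kappa_u$.

Now let $X$ belong to a measure of $u^*$.
We show that $G^s$ meets $X$ cofinally in $\kappa_u$.
Suppose first that $X\in u(\rho+1+l)$ with $l<k$.
The points of $\bar s$ of rank $l$ are cofinal in $\kappa_u$, and by (\ref{marks}) the members of $G^s$ on them are eventually in $X$.
Otherwise, since $\rho$ is a repeat point, $X\in u(\tau)$ for some $\tau<\rho$.
Then $X\setminus Z_i\in u(\tau)$, so $G$ meets this set cofinally in $\kappa_u$.
Members of $G$ outside $Z_i$ are not on points of $\bar s$ and are fixed by $\pi_i$, so they remain in $G^s$.
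\end{proof}

Since $A$ is stable, $(t,A)$ belongs to the filter of $G^s$.
Since $\pi_i[G^s]=G_i$, the value of $\dot c$ under $G^s$ is $c$.
Finally, $C_i(G^s)\cap(\beta,\max\bar s]=\bar s$, so $s$ is the set of the first $\eta$ isolated points of $C_i(G^s)$ above $\beta$.
Hence $c(s)=0$ if and only if $(t,A)\Vdash\sigma_\beta$, and this does not depend on $s$.
\end{proof}

Together with Propositions \ref{nonew} and \ref{dc}, this shows that $N$ satisfies (\ref{t2}) of Theorem \ref{mainthm}.

\section{The optimal assumption}
\label{optimal}

It remains to find an inner model of (\ref{t1}) from either (\ref{t3}) or (\ref{t4}).
A strong cardinal satisfies (\ref{t1}), so in this section we assume that no inner model has a strong cardinal.
We use the following theorem of core model theory, due at this level to Jensen.
See \cite[Chapter 8]{zeman}, and also \cite{schindler}.

\begin{fact}
\label{coremodel}
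Assume ZFC and that there is no inner model with a strong cardinal.
The core model $K$ is an inner model of ZFC with a definable well-order, and it is unchanged by set forcing.
Every definable elementary embedding of $K$ into a transitive class is the map of an iteration of $K$, by extenders from the sequences of the successive iterates, with increasing critical points.
\end{fact}

The Radin sequence of an embedding $j:K\to K'$ is defined as in the introduction, using the subsets of $V^K_\kappa$ which belong to $K$.

\begin{coll}
\label{absorb}
In the setting of Fact \ref{coremodel}, let $j:K\to K'$ have critical point $\kappa$ and Radin sequence $u$.
Then $V^{K'}_{\kappa+1}=V^K_{\kappa+1}$.
If $\eta\leq\kappa$ and $u(\tau)$ is defined for all $\tau<\eta$, then $u\res\eta\in K$, and in $K$ the cardinal $\kappa$ has a Radin sequence of length $\eta$.
\end{coll}

\begin{proof}
Write $j=k\circ j_E$, where $E\in K$ is the first extender of the iteration.
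Either $k$ is the identity, or its critical point is a measurable cardinal of $\Ult(K,E)$ above $\kappa$.
So $K'$ and $\Ult(K,E)$ have the same $V_{\kappa+\omega}$, and $k$ is the identity on it.
By induction, the Radin sequences of $j$ and $j_E$ agree up to $\eta$.
The latter is computed in $K$.
\end{proof}

From now on we work in ZF+DC.
Either $\kappa$ has the weak partition property, or $\kappa=\omega_1$ and $\kappa\to(\kappa)^{\omega^2}_2$.
In both cases $\kappa$ is regular.

A {\em block sequence} from $[H]^\lambda$ is a sequence $\langle y_n\mid n<\omega\rangle$ of members of $[H]^\lambda$, each lying entirely below the next.
We identify it with its union, a member of $[H]^{\lambda\cdot\omega}$.
A set $\mathcal X$ {\em splits} it if infinitely many $y_n$ are in $\mathcal X$ and infinitely many are not.

\begin{lemma}
\label{nosplit}
Suppose that $0<\lambda<\kappa$ and $\kappa\to(\kappa)^{\lambda\cdot\omega}_2$.
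Let $\langle\mathcal X_\xi\mid\xi<\theta\rangle$ be subsets of $[\kappa]^\lambda$, where $\theta$ is any ordinal.
Every unbounded subset of $\kappa$ has an unbounded subset $H$ such that no $\mathcal X_\xi$ splits a block sequence from $[H]^\lambda$.
Consequently, for each $\xi$ there is $\beta<\kappa$ such that $[H\setminus\beta]^\lambda$ is included in or disjoint from $\mathcal X_\xi$.
\end{lemma}

\begin{proof}
For a block sequence $\vec y$, let $\xi(\vec y)$ be the least $\xi$ such that $\mathcal X_\xi$ splits $\vec y$, or $\theta$ if there is none.
Let $\vec y_{\rm e}$ and $\vec y_{\rm o}$ be its even and odd subsequences.
Colour $\vec y$ according to whether $\xi(\vec y_{\rm e})<\xi(\vec y_{\rm o})$, and take a homogeneous $H$ inside the given set.
Deleting the first block of $\vec y$ interchanges these two ordinals.
So they are equal for all $\vec y$ from $[H]^\lambda$.

Suppose that some $\mathcal X_\xi$ splits a block sequence from $[H]^\lambda$, and take the least such $\xi$.
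That sequence has a subsequence $\vec y$ such that $\vec y_{\rm e}$ lies inside $\mathcal X_\xi$ and $\vec y_{\rm o}$ is split by $\mathcal X_\xi$.
Then $\xi(\vec y_{\rm o})=\xi<\xi(\vec y_{\rm e})$, a contradiction.
The last assertion follows by DC.
\end{proof}

Let $\mu$ be the filter on $\kappa$ generated by the clubs and the set of ordinals of cofinality $\omega$.
That $\mu$ is a normal measure is Kleinberg's theorem \cite{kleinberg}.
We need the following stronger property.

\begin{coll}
\label{oneclub}
For every sequence $\langle X_\xi\mid\xi<\theta\rangle$ of subsets of $\kappa$, there is $C\in\mu$ such that for each $\xi$, one of $C\cap X_\xi$ and $C\setminus X_\xi$ is bounded.
Also, $\mu$ is a $\kappa$-complete normal ultrafilter.
\end{coll}

\begin{proof}
Apply Lemma \ref{nosplit} with $\lambda=\omega$ to the sets $\{y\mid\sup y\in X_\xi\}$, and let $C$ be the set of limit points of $H$ of cofinality $\omega$.
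In particular, $\mu$ is an ultrafilter.
If $X_\xi\in\mu$ for all $\xi<\kappa$, then the diagonal intersection of these sets contains every point of $C$ which is closed under $\xi\mapsto\sup(C\setminus X_\xi)+1$.
So $\mu$ is normal, and hence $\kappa$-complete.
\end{proof}

Let $K=K^{\HOD}$.
For a set of ordinals $a$, let $W_a$ be the class of sets hereditarily definable from $a$ and ordinals.
By Vop\v enka's theorem, see \cite{grigorieff}, $W_a$ is a set-generic extension of $\HOD$, so $K^{W_a}=K$.
Also, $\mu\cap W_a$ is a normal measure in $W_a$.
Let $i_a:W_a\to M_a$ be its ultrapower and let $K_a=K^{M_a}$.
By Corollary \ref{absorb}, applied in $W_a$ to $i_a\res K$, we have $V^{K_a}_{\kappa+1}=V^K_{\kappa+1}$.

Let $j:K\to K^*$ be the ultrapower of $K$ by $\mu$, formed with all functions from $\kappa$ to $K$.
\L o\'s's theorem holds because $K$ has a definable well-order, and $K^*$ is well-founded by DC.
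There are natural elementary maps $k_a:K_a\to K^*$ with $k_a\circ i_a\res K=j$ and $k_a(\kappa)=\kappa$.
Every element of $K^*$ lies in the range of some $k_a$, so $V^{K^*}_{\kappa+1}=V^K_{\kappa+1}$.
Let $u$ be the Radin sequence of $j$.
It is ordinal definable.

Suppose that $0<\eta\leq\kappa$ and $u(\tau)$ is defined for all $\tau<\eta$.
For $\sigma<\tau<\eta$, the map $w\mapsto w\res\sigma$ projects $u(\tau)$ to $u(\sigma)$.
So for each inner model $P$ of ZFC with $V^P_{\kappa+1}=V^K_{\kappa+1}$, we can form the direct limit $\Ult(P,u\res\eta)$ of the ultrapowers $\Ult(P,u(\tau))$, using functions from $P$.

\begin{lemma}
\label{directlimit}
$\Ult(P,u\res\eta)$ is well-founded, and the Radin sequence of the embedding of $P$ into it begins with $u\res\eta$.
\end{lemma}

\begin{proof}
Suppose that functions $h_n\in P$ represent an infinite descending sequence, with $h_n$ taken in the ultrapower by $u(\tau_n)$.
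Choose $f_n$ representing $u\res\tau_n$ in $K^*$.
Then $h_{n+1}(f_{n+1}(\alpha))\in h_n(f_n(\alpha))$ for $\mu$-almost all $\alpha$, contradicting countable completeness.

For the second assertion we need that, for $\tau<\eta$, the identity function at stage $\tau$ represents $u\res\tau$ in the direct limit.
This depends only on $V^P_{\kappa+1}$, so we may assume that $P=K$.
Apply Proposition \ref{fixing} to the embedding into $K^*$ which sends the class of $h$ at stage $\tau$ to $j(h)(u\res\tau)$.
\end{proof}

Say that $e:\kappa\to V^K_\kappa$ {\em generates} $u(\tau)$ if every $X\in u(\tau)$ contains $e(\xi)$ for all sufficiently large $\xi<\kappa$.

\begin{lemma}
\label{step}
Let $\eta<\kappa$, and suppose that $u(\tau)$ is defined for all $\tau<\eta$.
Suppose that there is a sequence $\langle e_\tau\mid\tau<\eta\rangle$ such that $e_\tau$ generates $u(\tau)$.
Then $u\res\eta\in K^*$, so $u(\eta)$ is defined.
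Moreover, $u\res\eta$ is represented by $f(\alpha)=(\alpha,\langle f_\tau(\alpha)\mid\tau<\eta\rangle)$, where
\[
f_\tau(\alpha)=\{X\in V^K_{\alpha+1}\mid e_\tau(\xi)\in X\text{ for all sufficiently large }\xi<\alpha\}.
\]
\end{lemma}

\begin{proof}
For $\eta=0$ this is the normality of $\mu$.
Otherwise, let $a$ code $\langle e_\tau\mid\tau<\eta\rangle$, so that $f\in W_a$.
Since $i_a(e_\tau)\res\kappa=e_\tau$ and $V^{K_a}_{\kappa+1}=V^K_{\kappa+1}$, we have $i_a(f)(\kappa)=u\res\eta$.
In particular, $u\res\eta\in M_a$.

So the embedding of $K_a$ into $\Ult(K_a,u\res\eta)$ is definable in $M_a$.
By Lemma \ref{directlimit}, and Corollary \ref{absorb} applied in $M_a$, we get $u\res\eta\in K_a$.
Thus $f(\alpha)\in K$ for $\mu$-almost all $\alpha$, and in $K^*$ the function $f$ represents $k_a(u\res\eta)$.
By Proposition \ref{fixing}, this is $u\res\eta$.
\end{proof}

\begin{prop}
\label{caseone}
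If $\kappa=\omega_1$ and $\kappa\to(\kappa)^{\omega^2}_2$, then $u(\eta)$ is defined for all $\eta<\kappa$.
\end{prop}

\begin{proof}
Induct on $\eta$.
Since $\eta$ is countable, we can choose functions $h_\tau:\kappa\to V^K_\kappa$ representing $u\res\tau$ for $\tau<\eta$.
Apply Corollary \ref{oneclub} to the well-orderable family of sets $h_\tau^{-1}[X]$, for $\tau<\eta$ and $X\in V^K_{\kappa+1}$.
Let $\langle\gamma_\xi\mid\xi<\kappa\rangle$ enumerate the resulting $C$ in increasing order.
Then $\xi\mapsto h_\tau(\gamma_\xi)$ generates $u(\tau)$, and Lemma \ref{step} applies.
\end{proof}

For $\kappa>\omega_1$, DC does not allow us to choose the functions $h_\tau$.
We use longer exponents to produce them canonically.

\begin{prop}
\label{casetwo}
If $\kappa$ has the weak partition property, then $u(\eta)$ is defined for all $\eta<\kappa$.
\end{prop}

\begin{proof}
We define $\Theta_\eta(y)$ for $y\in[\kappa]^{\omega^{\eta+1}}$, by recursion on $\eta<\kappa$.
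For $\tau<\eta$ and $z\in[\kappa]^{\omega^\eta}$, write $\Theta_\tau(z)$ for the value of $\Theta_\tau$ at the first $\omega^{\tau+1}$ elements of $z$.
Regard $y$ as a block sequence $\langle y_n\mid n<\omega\rangle$ from $[\kappa]^{\omega^\eta}$, and let $\alpha=\sup y$.
Set $\Theta_\eta(y)=(\alpha,\langle D_\tau\mid\tau<\eta\rangle)$, where
\[
D_\tau=\{X\in V^K_{\alpha+1}\mid\Theta_\tau(y_n)\in X\text{ for all but finitely many }n\}.
\]
We prove the following by induction on $\eta$.
\begin{itemize}
\item[$(*)_\eta$] $u\res\eta\in K^*$, and every unbounded subset of $\kappa$ has an unbounded subset $H'$ such that, for some $f$ representing $u\res\eta$, $\Theta_\eta(y)=f(\sup y)$ for all $y\in[H']^{\omega^{\eta+1}}$.
\end{itemize}

For $\eta=0$ this is the normality of $\mu$.
Let $\eta>0$, and let an unbounded set be given.
Apply Lemma \ref{nosplit} inside it, with $\lambda=\omega^\eta$, to the sets $\{z\mid\Theta_\tau(z)\in X\}$ for $\tau<\eta$ and $X\in V^K_{\kappa+1}$.
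Let $H$ be the resulting set.
For each $\tau$ and $X$, the truth value of $\Theta_\tau(z)\in X$ is the same for all $z\in[H]^\lambda$ with large enough minimum.

We check that this value is ``true'' when $X\in u(\tau)$.
Take $H'\subseteq H$ and $f$ from $(*)_\tau$, so that $f^{-1}[X]\in\mu$.
There are $y\in[H']^{\omega^{\tau+1}}$, with arbitrarily large minimum, whose supremum lies in any given club.
This supremum has cofinality $\omega$, so we can arrange that $\Theta_\tau(y)=f(\sup y)\in X$.
Now end-extend $y$ to some $z\in[H]^\lambda$.

After removing an initial part of $H$, we may therefore assume that $\Theta_\tau(z)\in V^K_\kappa$ for all $\tau<\eta$ and $z\in[H]^\lambda$.
Let $\langle z_\xi\mid\xi<\kappa\rangle$ list the consecutive intervals of $H$ of order-type $\lambda$, and let $e_\tau(\xi)=\Theta_\tau(z_\xi)$.
Then $e_\tau$ generates $u(\tau)$.
By Lemma \ref{step}, $u\res\eta\in K^*$, and it is represented by the function $f$ defined there.

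Let $C$ be the club of limit ordinals $\alpha$ such that the $z_\xi$, for $\xi<\alpha$, are bounded in $\alpha$ and have union cofinal in $\alpha$.
Let $y\in[H]^{\omega^{\eta+1}}$ have supremum $\alpha\in C$.
Any infinitely many blocks of $y$ and any cofinally many $z_\xi$, $\xi<\alpha$, can be thinned out and interleaved into one block sequence from $[H]^\lambda$.
Since none of our sets splits such a sequence, $D_\tau=f_\tau(\alpha)$ for all $\tau<\eta$.
Thus $\Theta_\eta(y)=f(\alpha)$.
Any unbounded $H'\subseteq H$ whose limit points below $\kappa$ all lie in $C$ is as required.
\end{proof}

\begin{thm}
Assume (\ref{t3}) or (\ref{t4}) of Theorem \ref{mainthm}, with $\kappa$ the cardinal in question, and assume that there is no inner model with a strong cardinal.
Then in $K$, $\kappa$ has a Radin sequence of length $\kappa$.
\end{thm}

\begin{proof}
By Proposition \ref{caseone} or \ref{casetwo}, $u(\tau)$ is defined for all $\tau<\kappa$.
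Since $u\res\kappa\in\HOD$, the embedding of $K$ into $\Ult(K,u\res\kappa)$ is definable in $\HOD$.
Apply Lemma \ref{directlimit}, and then Corollary \ref{absorb} in $\HOD$.
\end{proof}

This completes the proof of Theorem \ref{mainthm}.

\end{document}
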